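\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\At}{\mathit{At}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\pr}[1]{\mathit{#1}}
\newcommand{\restate}[2]{\medskip\noindent{\bf Theorem~\ref{#1}.} {\it #2}}

\title{\bf The Decision Problem for\\ Non-Herbrand Stable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the domain closure assumption, stable models of first-order sentences
can be generated by an answer set solver even if names are not assumed to be
unique.  We determine what remains computable when domain closure is dropped
as well.  For every quantifier prefix, every bound on the arity of predicates
and every finite set of function constants, we show that the existence of a
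stable model is decidable, $\Pi^0_1$-complete, $\Sigma^1_1$-complete, or
equivalent to satisfiability in full second-order logic, and we say which.
As a consequence, we identify the classes for which this problem can be
reduced to the existence of a Herbrand stable model.
\end{abstract}

\section{Introduction}

Our starting point is two papers on stable models that are not Herbrand
interpretations.  In the first, \citet{fll} define what it means for an
arbitrary model of an arbitrary first-order sentence to be stable.  In the
second, \citet{lpy} put this definition to work.  They show that the models of
a relational theory with null values \citep{reiter} are the stable models of a
logic program, and that an answer set solver can generate them.  For example,
the fact
$$\pr{SUPPLIES}(\omega,p_3),$$
with a null value~$\omega$, has stable models in which~$\omega$ is one of the
known suppliers, and stable models in which it is not.

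Their method gives up the unique name assumption but keeps domain closure:
every object has to be the value of one of finitely many constants.  This is
appropriate when the unknown objects can be listed in advance.  It is not
appropriate for the sentence
$$\forall x\exists y\,(\pr{SUPPLIER}(x)\to
   \pr{SUPPLIER}(y)\land\pr{BUYS\_FROM}(x,y)),$$
which calls for a null value for every supplier, including the suppliers that
are null values themselves.  How far can one go without domain closure?  For
which sentences can we decide whether a stable model exists?  For which can we
at least reduce this question to a question about Herbrand models?

In classical logic, the decision problem was settled by classifying sentences
according to their quantifier prefixes and signatures \citep{bgg}.  A similar
study of stable models was begun by \citet{zy}.  We give here a complete
classification of the classes that are defined by a prefix, a bound on the
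arity of predicates, and a set of function constants.  It locates the boundary
of decidability and gives the exact degree of every undecidable case.

Take, for instance, the signatures of relational theories: there are no
function constants, and predicates may have any arity.  Then the existence of a
stable model is
\begin{itemize}
\item decidable for the prefixes $\forall\forall$, $\exists^n$,
  $\exists^n\forall$ and $\exists^n\forall\exists$;
\item $\Sigma^1_1$-complete for all other prefixes of the form
  $\exists^n\forall^m$, beginning with $\exists\forall\forall$ and
  $\forall\forall\forall$;
\item equivalent to satisfiability in second-order logic for all remaining
  prefixes, beginning with $\forall\forall\exists$, $\forall\exists\forall$
  and $\forall\exists\exists$.
\end{itemize}
The first group covers all disjunctive programs with two variables per rule,
safe or not.  The last group contains a $\forall\exists\exists$ sentence that
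has a stable model iff the continuum hypothesis is true, although classical
satisfiability for this prefix is decidable.

\section{Stable Models without Domain Closure}

\subsection{Review of the General Stable Model Semantics}

A signature consists of object, function and predicate constants.  Function
constants have positive arity; predicate constants may have arity~0.  Equality
is understood as identity.  Formulas are built from atomic formulas and~$\bot$
using $\land,\lor,\to,\forall,\exists$, and $\neg G$ stands for $G\to\bot$.
All predicate constants are intensional.

A {\sl fact} of an interpretation~$I$ is an expression $P(a_1,\dots,a_r)$ that
is true in~$I$, where~$P$ is a predicate constant and the~$a_i$ are elements of
the universe.  By $\At(I)$ we denote the set of facts of~$I$.  For
$J\subseteq\At(I)$ and a sentence~$G$ with parameters from the universe, the
relation $J\models_I G$ is defined recursively:
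\begin{itemize}
\item $J\models_I P({\bf t})$ if the result of evaluating the terms~{\bf t}
  in~$I$ is a fact from~$J$;
\item equalities and~$\bot$ are evaluated as in~$I$;
\item $\land$, $\lor$, $\forall$, $\exists$ are treated classically;
\item $J\models_I G\to H$ if $I\models G\to H$, and $J\models_I G$ implies
  $J\models_I H$.
\end{itemize}
A model~$I$ of~$F$ is {\sl stable} if $J\models_I F$ holds for no proper
subset~$J$ of~$\At(I)$.  This is the meaning of the second-order sentence
$$\SM[F]\;=\;F\land\neg\exists{\bf v}\,(({\bf v}<{\bf p})\land F^*({\bf v}))$$
from \citep{fll}, in which~{\bf p} lists the predicate constants and the
predicate variables~{\bf v} play the part of~$J$.

We will use three simple properties of this relation without further mention.
\begin{itemize}
\item $J\models_I G$ implies $I\models G$.  For quantifier-free~$G$, the
  relation depends on~$J$ only through the facts mentioned in~$G$, and it is
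  equivalent to $I\models G$ if~$J$ contains them all.
\item $J\models_I\neg G$ iff $I\not\models G$.  Thus $\neg\neg G$ is evaluated
  in~$I$, whatever~$J$ is.
\item For atomic~$A$, write $\{A\}$ for the choice formula $A\lor\neg A$.  Then
  $J\models_I\{A\}$ iff~$A$ belongs to~$J$ or is false in~$I$.
\end{itemize}

\subsection{Three Examples}

The stable models of $\forall x\exists y\,R(x,y)$ are the interpretations in
which~$R$ is the graph of a function.  Indeed, if an element has two
$R$-successors then one of the two facts can be dropped.

A leading existential quantifier can act as a universal one.  If $G(z)$
contains no predicate constants then the models of
\begin{equation}\label{lead}
\exists z\,(\neg\neg p\land(p\lor\neg G(z)))
\end{equation}
are the interpretations with $\At(I)=\{p\}$.  The empty set
satisfies~(\ref{lead}) iff $G(z)$ is false for some~$z$.  So the stable models
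of~(\ref{lead}) are the models of $p\land\forall z\,G(z)$.

Finally, a logic program is a universal sentence.  The stable models of
$$\forall xy\,\bigl(\{Z(x)\}\land\{E(x,y)\}\land(Z(x)\to Q(x))\land
  (Q(x)\land E(x,y)\to Q(y))\land\neg\neg Q(x)\bigr)$$
are the directed graphs, of any cardinality, in which every vertex is reachable
from~$Z$.  Thus two variables suffice to go beyond first-order logic.

\section{Classifying Sentences by Prefix and Signature}

\subsection{Decidable Classes}

Every sentence has a prenex form with the same stable models \citep{pv}.  In
this paper, a {\sl class} is given by a word~$\Pi$ over $\{\forall,\exists\}$,
a bound $k\in\{1,2,\dots,\infty\}$, and a finite set~$\Phi$ of function
constants.  It consists of the prenex sentences with the prefix~$\Pi$ whose
predicate constants have arity at most~$k$ and whose function constants belong
to~$\Phi$.  Equality is allowed, and so is any number of predicate and object
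constants.

Call~$\Phi$ {\sl small} if it is empty or consists of one unary constant.  A
class is {\sl tame} if it satisfies one of the following conditions, where
$n\geq0$:
\begin{enumerate}
\item[(a)] $\Pi$ is empty;
\item[(b)] $k=1$, and $\Phi$ is small;
\item[(c)] $\Pi$ is $\exists^n$ or $\exists^n\forall$, and $\Phi$ is small;
\item[(d)] $\Pi$ is $\exists^n\forall\exists$, and $\Phi$ is empty;
\item[(e)] $\Pi$ is $\forall\forall$, and $\Phi$ is empty.
\end{enumerate}
Below, ``countable'' means finite or countably infinite.

\begin{thm}\label{t1}
For any tame class, the existence of a stable model and the existence of a
finite stable model are decidable.  If a sentence of a tame class has a stable
model then it has a countable one, and in cases~(a) and~(e) a finite one.
\end{thm}

In case~(e) we can therefore compute from~$F$ a number~$N$ such that~$F$ has a
stable model iff it has one with at most~$N$ elements.  Once~$N$ null values
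are added to the signature, domain closure does not affect the existence of a
stable model, and the method of \citet{lpy} applies.

All theorems are proved in Section~\ref{proofs}.

\subsection{Undecidable Classes}

Completeness is understood with respect to computable many-one reductions.  A
problem is {\sl $\SO$-complete} if it is many-one equivalent to satisfiability
in second-order logic with the standard semantics.

\begin{thm}\label{t2}
For any class that is not tame, the existence of a finite, a countable and an
arbitrary stable model are complete problems at the levels shown in
Table~\ref{tab}.
\end{thm}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
prefix & finite & countable & arbitrary\\ \hline
$\exists^n$ & $\Sigma^0_1$ & $\Pi^0_1$ & $\Pi^0_1$\\
$\exists^n\forall^m$, $m\geq1$ & $\Sigma^0_1$ & $\Sigma^1_1$ & $\Sigma^1_1$\\
any other & $\Sigma^0_1$ & $\Sigma^1_2$ & $\SO$
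\end{tabular}
\caption{Existence of stable models in the classes that are not tame.}
\label{tab}
\end{table}

So the list (a)--(e) is exhaustive, and beyond it the degree of the problem
depends on the prefix alone.

\subsection{Reducing General Stable Models to Herbrand Stable Models}

If function constants may be used in the output of a translation then Herbrand
universes are infinite, and undecidability does not by itself rule out a
reduction to Herbrand models.  The next theorem says when one exists.

\begin{thm}\label{t3}
For any class, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] the class is tame, or its prefix has the form $\exists^n\forall^m$;
\item[(ii)] every sentence of the class that has a stable model has a countable
  stable model;
\item[(iii)] some algorithm turns each sentence~$F$ of the class into a
  first-order sentence that has a Herbrand stable model iff~$F$ has a stable
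  model.
\end{enumerate}
\end{thm}

\subsection{Comparison with Earlier Work}

The closest work is that of \citet{zy}.  They identify several decidable and
undecidable prefix-vocabulary classes, and show that the boundary differs from
the classical one.  Individual entries of our classification overlap with their
results.  In particular, we claim no novelty for the easy cases~(a) and~(b), or
for the fact that classically decidable classes can become undecidable.  What
is new, to our knowledge, is the exact boundary and the degree of each class.

Other known decidable fragments are defined by conditions such as safety
\citep{llp} or guardedness \citep{hvv}.  The latter paper also discusses the
undecidability of programs with open domains in general.  Existential
quantifiers combined with minimality are known to cause undecidability for
existential rules \citep{amp} and for description logics \citep{dmos}.

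High degrees are known in the absence of restrictions on the prefix.  The
existence of a Herbrand stable model of a finite normal program with function
constants is $\Sigma^1_1$-complete \citep{mnr}.  \citet{sch86,sch87} related
circumscription to second-order logic and, for countable models, to the second
level of the analytical hierarchy.  By Theorem~\ref{t2}, at most three
quantifiers are needed to reach these levels.

Our proofs borrow several devices.  Case~(e) combines the treatment of elements
of unique type in two-variable logic \citep{gkv} with random models \citep{gs}.
The induction in Lemma~\ref{tiles} is modeled on an argument of
\citet{goldfarb}.  The lower bounds in the last row of Table~\ref{tab} use the
reduction of second-order logic to one power set axiom \citep{hintikka} and the
saturation technique \citep{eg}.  They are akin to the reduction of
second-order logic to modal logic by \citet{thomason}.

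\section{Proofs of Theorems}\label{proofs}

\subsection{Proof of Theorem~\ref{t1}}

For cases (b)--(d) we rely on the following known facts.  For monadic
second-order sentences whose only nonlogical constant is a unary function
constant, countable satisfiability and finite satisfiability are decidable
\citep{rabin}.  Every satisfiable sentence of this kind has a countable
model.\footnote{By the Shelah--Stupp theorem \citep{shelah,wal}, the monadic
theory of the tree of finite sequences over a set~$A$ is determined by the
monadic theory of~$A$.  Hence it is the same for all infinite~$A$.  The graph
of a unary function becomes a forest when one arc is removed from each cycle.
So one formula with set parameters defines in this tree a copy of any unary
function on at most~$|A|$ elements: the parameters mark the domain, the
directions of the arcs, and the ends of the removed arcs.  The existence of
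parameters that define a model thus transfers from~$A$ to~$\omega$.}

\begin{lemma}\label{mso}
For any sentence~$F$ covered by (b), (c) or~(d) one can compute a monadic
second-order sentence, with one unary function constant and no other nonlogical
constants, whose models have the same universes as the stable models of~$F$.
\end{lemma}

\begin{proof}
In case~(b), take $\SM[F]$ and quantify its object and predicate constants
existentially.  (A predicate of arity~0 is represented by the nonemptiness of a
set.)

In case~(c) we may assume that~$F$ is $\exists{\bf z}\forall x\,G$.  Let~$G'$
be~$G$, and let~$f$ be the function constant, or a new one if there is none.
In case~(d), $F$ is $\exists{\bf z}\forall x\exists y\,G$.  Let~$G'$ be obtained
from~$G$ by substituting $f(x)$ for~$y$, where~$f$ is new.

Let~$I$ be a stable model of~$F$.  Choose~{\bf c}, and in case~(d) the
function~$f$, so that $I\models G'({\bf c},a)$ for all~$a$.  The facts of~$I$
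mentioned in these instances form a set~$J$ with $J\models_I F$, so that
$J=\At(I)$.  Introduce a set variable~$X_A$ for every atomic part
$A({\bf z},x)$ of~$G'$ other than an equality.  A tuple~{\bf X} of values of
these variables {\sl codes} the set of all $A({\bf c},a)$ with $a\in X_A$.  We
have shown that $\At(I)$ is coded by some tuple.

Every subset~$J$ of a coded set is coded too: take
$X_A=\{a:A({\bf c},a)\in J\}$.  Furthermore, $P({\bf u})$ belongs to the set
coded by~{\bf X} iff
\begin{equation}\label{decode}
\bigvee_{A=P({\bf t}({\bf z},x))}\exists x\,(X_A(x)\land{\bf u}={\bf t}({\bf c},x)).
\end{equation}
In $\SM[F]$, replace the predicate constants by formulas~(\ref{decode}).  Treat
the predicate variables in the same way, using a second tuple of set variables.
Then quantify {\bf X}, {\bf c} and the object constants existentially.  The
result says that some coded interpretation is a stable model of~$F$.
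\end{proof}

We turn to case~(e).  Let~$F$ be $\forall xy\,G(x,y)$, without function
constants.  An element is {\sl named} if it is the value of an object constant.
A fact is {\sl wide} if it contains at least three distinct unnamed elements.
No instance $G(a,b)$ mentions a wide fact, so stable models of~$F$ have none.
The {\sl type} of an unnamed element, or of a pair of distinct unnamed
elements, is the isomorphism class of the substructure formed by these
elements, taken as distinguished, together with the named elements.

A {\sl template} consists of
\begin{itemize}
\item a finite structure~$K$ that interprets all object constants (it may be
  empty if there are none);
\item a set~$\mathcal P$ of extensions of~$K$ by one new element, nonempty
  if~$K$ is empty;
\item for all $p,q\in\mathcal P$, a nonempty set $\mathcal Q(p,q)$ of
  extensions of~$K$ by two new elements, the first realizing~$p$ and the
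  second~$q$, such that $\mathcal Q(q,p)$ is obtained from $\mathcal Q(p,q)$ by
  exchanging the two elements.
\end{itemize}
These structures have no wide facts, and extensions are considered up to
renaming new elements.

Take any set of new elements.  Assign a member of~$\mathcal P$ to each of them,
and a member of the corresponding $\mathcal Q(p,q)$ to each pair.  Whatever the
choices, they determine exactly one extension of~$K$ without wide facts.  We
say that the structures obtained in this way {\sl conform} to the template.  A
conforming structure is {\sl $n$-generic} if, for every set~$B$ of at most~$n$
of its new elements, every conforming extension of $K\cup B$ by one element is
realized in it.  It is {\sl generic} if it is $n$-generic for all~$n$.  Generic
structures exist, because missing elements can be added one at a time.

\begin{lemma}\label{generic}
If~$F$ has a stable model then, for some template and some~$n$, all $n$-generic
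conforming structures are stable models of~$F$.  The size of~$K$ can be bounded
by the number of object constants plus the number of possible types of an
element.
\end{lemma}

\begin{proof}
Let~$I$ be a stable model of~$F$.  Let~$K$ consist of the named elements and of
the unnamed elements whose type occurs in~$I$ only once.  Let~$\mathcal P$ be
the set of one-element extensions of~$K$ realized in~$I$.  Include in
$\mathcal Q(p,q)$ every extension without wide facts by elements realizing~$p$
and~$q$ whose type, as a pair, is the type of some pair outside~$K$ in~$I$.
This set is nonempty.  Indeed, each type that occurs outside~$K$ occurs there
twice, so~$I$ has two distinct elements outside~$K$ with the types determined
by~$p$ and~$q$, and we can copy the facts that contain both.  Clearly~$I$
conforms to this template.

Consider a fact~$A'$ of~$I$.  The conditions $J\models_I G(a,b)$, for
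all~$a,b$, and $A'\notin J$ are jointly unsatisfiable, and each of them
involves finitely many facts.  By propositional compactness there is a finite
set $B_{A'}$, including~$K$ and the arguments of~$A'$, such that the instances
with $a,b\in B_{A'}$ already imply $A'\in J$.  Fix one realization~$a_p$
in~$I$ of each $p\in\mathcal P$.  Let~$n$ bound the sizes of~$B_{A'}$ for the
finitely many facts~$A'$ over~$K$ and over the sets $K\cup\{a_p\}$.

Let~$M$ be $n$-generic.  Each instance $G(a,b)$ is evaluated in~$K$, or in~$K$
extended by one new element, or in the substructure formed by two new elements
and the named elements.  All these structures occur in~$I$, so that
$M\models F$.

Assume that $J\models_M F$.  Let~$A$ be a fact of~$M$ with exactly one new
element~$a$, which realizes~$p$, and let~$A'$ be the corresponding fact
about~$a_p$.  By $n$-genericity, the substructure of~$I$ on~$B_{A'}$ embeds
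into~$M$ so that~$K$ is fixed and~$a_p$ goes to~$a$.  By the choice
of~$B_{A'}$, we get $A\in J$.  The same argument applies to facts over~$K$.

It remains to consider the facts containing two new elements $a,b$.  Take a
pair $a',b'$ of the same type in~$I$.  Remove from $\At(I)$ the copies of those
facts containing both~$a$ and~$b$ that are missing from~$J$.  The remaining set
satisfies $G(a',b')$ and $G(b',a')$, because~$J$ satisfies $G(a,b)$ and
$G(b,a)$.  No other instance mentions the removed facts.  Since~$I$ is stable,
nothing has been removed.  Thus $J=\At(M)$.
\end{proof}

\begin{lemma}\label{cert}
Whether a generic conforming structure is a stable model of~$F$ depends only on
the template, and can be decided given~$F$ and the template.
\end{lemma}

\begin{proof}
Let~$M$ be generic.  If~$\mathcal P$ is empty then~$M$ is the finite
structure~$K$.  Otherwise~$M$ is infinite, and it satisfies~$F$ iff all members
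of the sets $\mathcal Q(p,q)$ do.  Assume that this is the case.

A {\sl certificate} consists of a member~$L$ of some $\mathcal Q(p,q)$, a
proper subset~$J_0$ of~$\At(L)$, and, for every conforming extension~$r$ of~$L$
by one element, a set $J_r\subseteq\At(r)$ whose part over~$L$ is~$J_0$.  It
must satisfy the following condition:
\begin{quote}
for every conforming extension~$N$ of~$L$ by two elements, which realize~$r$
and~$s$ over~$L$, there is a set $J_N\subseteq\At(N)$ that restricts to~$J_r$
and~$J_s$ and satisfies $J_N\models_N F$.
\end{quote}
The existence of a certificate can be checked by a finite search.  We claim
that a certificate exists iff~$M$ is not stable.

Given a certificate, take a copy of~$L$ in~$M$.  For each unordered pair
outside~$L$ choose the corresponding set~$J_N$, and let~$J$ be the union of
these sets.  They agree on their common facts, and every instance $G(a,b)$ is
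evaluated within one of the structures~$N$.  So $J\models_M F$, and~$J$ omits a
fact of~$L$.

Conversely, let $J\models_M F$ for a proper subset~$J$ of $\At(M)$.  Choose a
substructure~$L$, consisting of~$K$ and two new elements, over which~$J$ omits
a fact.  Let~$J_0$ be the part of~$J$ over~$L$.  The {\sl color} of an
element~$u$ outside~$L$ is the part of~$J$ over $L\cup\{u\}$, up to
renaming~$u$.  There are finitely many colors.

An {\sl $r$-cell} is given by a finite set~$B$ of elements outside~$L$, its
parameters, and a conforming one-element extension of $L\cup B$ that restricts
to~$r$.  Its members are the elements outside $L\cup B$ that realize this
extension.  By genericity, every cell is nonempty.  A cell is {\sl refined} by
adding parameters and prescribing the relations to them.

For every~$r$ there are an $r$-cell~$C_r$ and a color~$J_r$ that occurs in all
refinements of~$C_r$.  Otherwise we could eliminate the colors one after
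another by refining, and arrive at an empty cell.  These colors form a
certificate.  Indeed, let $N$, $r$,~$s$ be as in the condition above.
Refine~$C_r$ by adding the parameters of~$C_s$, and pick an element~$u$ of
color~$J_r$ in the refinement.  Since~$u$ is not a parameter of~$C_s$, we can
refine~$C_s$ by adding~$u$, with the relation prescribed by~$N$.  Pick an
element~$v$ of color~$J_s$ in this refinement.  Then $L\cup\{u,v\}$ is a copy
of~$N$, and the part of~$J$ over it can be taken as~$J_N$.
\end{proof}

\restate{t1}{For any tame class, the existence of a stable model and the
existence of a finite stable model are decidable.  If a sentence of a tame
class has a stable model then it has a countable one, and in cases~(a) and~(e)
a finite one.}

\begin{proof}
In case~(a), all facts of a stable model are mentioned in~$F$.  Restrict the
universe to the values of the terms and subterms of~$F$, or to one element if
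there are none.  Redefine arbitrarily the function values that fall outside
this set.  The result is a stable model of bounded size.

Cases (b)--(d) follow from Lemma~\ref{mso} and the facts quoted before it.

In case~(e), there are finitely many templates within the bound of
Lemma~\ref{generic}.  The sentence has a stable model iff one of them has a
stable generic structure, and this is decidable by Lemma~\ref{cert}.  It
remains to observe that every template has a finite $n$-generic structure.
Take~$m$ new elements for each member of~$\mathcal P$, and make the choices for
pairs independently and uniformly at random.  The number of requirements in the
definition of $n$-genericity is polynomial in~$m$, and each of them fails with
probability exponentially small in~$m$.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}

\subsubsection*{Upper Bounds}

\begin{lemma}\label{upper}
If a sentence with a prefix $\exists^n\forall^m$ has a stable model then it has
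a countable one.  For such sentences the existence of a stable model is
in~$\Sigma^1_1$, and for $m=0$ it is in~$\Pi^0_1$.
\end{lemma}

\begin{proof}
Let~$I$ be a model of $\exists{\bf z}\forall{\bf x}\,G({\bf z},{\bf x})$.  Say
that a set of instances of~$G$ {\sl forces} a fact~$A$ if every
$J\subseteq\At(I)$ that satisfies them contains~$A$.  The model~$I$ is stable
iff, for each~{\bf c} and each fact~$A$, the set of all instances
$G({\bf c},{\bf a})$ forces~$A$.  By compactness, this holds iff for
each~{\bf c} and~$A$ finitely many of these instances force~$A$.

Whether~$l$ given instances force~$A$ depends only on which of the terms
involved are equal and which of the atomic formulas involved are true.  So
``some~$l$ instances $G({\bf c},{\bf a})$ force~$A$'' is expressed by a
first-order formula, computable from~$l$, about~{\bf c} and the arguments
of~$A$.  It follows that stability is inherited by elementary substructures,
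and that it is an arithmetical property of countable interpretations.  If $m=0$
then there is only one instance for each~{\bf c}, and stability is expressed by
a first-order sentence.
\end{proof}

\subsubsection*{Encoding Tilings}

Consider a signature of unary and binary predicate constants.  A {\sl path
condition} is given by quantifier-free formulas $\alpha(z,x)$, $\beta(z,x,y)$,
$\eta(z,x,y)$.  It says that whenever $\alpha(c,a)$ holds, there is a sequence
$a_0,\dots,a_l$, with $l\geq0$ and $a_l=a$, such that
\begin{equation}\label{path}
\exists y\,\beta(c,a_0,y)\qquad\hbox{and}\qquad
\eta(c,a_j,a_{j+1})\hbox{ for all }j<l.
\end{equation}
In particular, every sentence $\forall zx\exists y\,\beta$ is a path condition:
take~$\alpha$ true and~$\eta$ false.

\begin{lemma}\label{paths}
For any finite set of path conditions one can compute a $\forall\forall\forall$
sentence and an $\exists\forall\forall$ sentence, with additional binary
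predicate constants, such that the reducts of the stable models of either
sentence are exactly the interpretations satisfying the conditions.
\end{lemma}

\begin{proof}
Introduce a binary~$Q_i$ for the $i$th condition.  Let $G(z,x,y)$ be the
conjunction of the formulas $\{P(x)\}$ and $\{R(x,y)\}$ for the original
predicate constants and, for all~$i$, of
\begin{gather*}
\neg\neg(\alpha_i(x,y)\to Q_i(x,y)),\\
\neg\neg\beta_i(z,x,y)\to\{Q_i(z,x)\},\\
Q_i(z,x)\land\neg\neg\eta_i(z,x,y)\to\{Q_i(z,y)\}.
\end{gather*}
The two sentences are
$$\forall zxy\,G\qquad\hbox{and}\qquad
\exists z\forall xy\,\Bigl(G\land\bigwedge_i(x\neq z\to\{Q_i(x,y)\})\Bigr).$$
Classically, both say only that each~$\alpha_i$ implies~$Q_i$.  In a model~$I$,
call a fact $Q_i(c,a)$ {\sl derivable} if there is a sequence~(\ref{path})
ending in~$a$ such that $Q_i(c,a_j)$ is true for all~$j$.

The least~$J$ that satisfies the first sentence is obtained from $\At(I)$ by
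removing all facts $Q_i(c,a)$ that are not derivable.  In the second sentence
any element~$c$ can serve as the value of~$z$.  The least~$J$ for that value is
obtained by removing the underivable facts $Q_i(c,a)$ with this particular~$c$.
In both cases, $I$ is stable iff all facts $Q_i(c,a)$ are derivable.  If so
then the path conditions hold.  Conversely, if they hold then we get a stable
model by making $Q_i(c,a)$ true whenever some sequence~(\ref{path}) ends
in~$a$.
\end{proof}

A {\sl tile set} is a finite set with horizontal and vertical matching
relations and a distinguished tile~$d_0$.  Whether it tiles an $n\times n$
torus for some~$n$ is a $\Sigma^0_1$-complete problem \citep{gk}.  A tiling of
$\omega\times\omega$ is {\sl recurrent} if~$d_0$ occurs infinitely often in its
first column.  The existence of a recurrent tiling is $\Sigma^1_1$-complete
\citep{harel}.

\begin{lemma}\label{tiles}
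The existence of a finite stable model is $\Sigma^0_1$-hard, and the existence
of a stable model is $\Sigma^1_1$-hard, for each of the following classes:
\begin{itemize}
\item $\exists\forall\forall$ and $\forall\forall\forall$, with $k=2$ and no
  function constants;
\item $\forall\forall$, with $k=2$ and one unary function constant;
\item $\forall$, with $k=1$ and two unary function constants.
\end{itemize}
\end{lemma}

\begin{proof}
For the first two classes we use Lemma~\ref{paths}.  Take unary $Z$,
$\pr{Last}$ and binary~$S$, and impose these conditions:
\begin{enumerate}
\item $Z$ has at most one element, and $S(a,b)$ implies $\neg\pr{Last}(a)$ and
  $\neg Z(b)$;
\item every element is the end of an $S$-path that starts in~$Z$;
\item if $S(a,c)$ then~$a$ is the end of an $S$-path $a_0,\dots,a_l$ that
  starts in~$Z$ and satisfies $\neg S(a_j,c)$ for all $j<l$;
\item distinct elements have distinct sets of $S$-predecessors.
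\end{enumerate}
The first and the last are of the form $\forall\forall\exists$, and the other
two are path conditions by their wording.

We claim that~$S$ is then the successor relation on~$\omega$ or on a finite
initial segment of~$\omega$, up to isomorphism.  By conditions~1 and~2, $Z$ has
exactly one element~$e_0$, which has no predecessor.  Assume that we have found
distinct $e_0,\dots,e_n$ such that, for $j<n$, $e_{j+1}$ is the only successor
of~$e_j$, and~$e_j$ is the only predecessor of~$e_{j+1}$.  Let~$c$ be a
successor of~$e_n$.  Then~$c$ differs from $e_0,\dots,e_n$.  Let~$a$ be any
predecessor of~$c$, and consider the path from condition~3.  It has $a_j=e_j$
for $j\leq\min(l,n)$.  If $l<n$ then $c=e_{l+1}$, which is impossible.  If
$l>n$ then $S(a_n,c)$, contrary to condition~3.  So $a=e_n$.  Thus~$e_n$ is the
only predecessor of~$c$, and by condition~4 there is at most one such~$c$.  The
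sequence $e_0,e_1,\dots$ exhausts the universe by condition~2.  This proves the
claim.  Conversely, these successor structures satisfy conditions 1--4 when~$Z$
marks the first element and $\pr{Last}$ marks the last element, if any.

Add a binary~$T_d$ for each tile~$d$, and require that every pair carry exactly
one tile.  Require also that for all~$c,a$ there be an element~$b$ with
$S(a,b)\lor(\pr{Last}(a)\land Z(b))$ such that the tiles at $(a,c)$, $(b,c)$
match horizontally and the tiles at $(c,a)$, $(c,b)$ match vertically.  These
conditions have a finite model iff some torus can be tiled.  To express
recurrence, require in addition that $\pr{Last}$ be empty, and add the path
condition with $Z(z)$ as~$\alpha$, $T_{d_0}(z,x)$ as~$\beta$, and $S(y,x)$
as~$\eta$.

Consider now two unary function constants $s$, $t$, an object constant~$o$, and
unary~$T_d$.  Let $C(x)$ say that $s(t(x))=t(s(x))$, that~$x$ carries exactly
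one tile, and that this tile matches the tile of $s(x)$ horizontally and the
tile of $t(x)$ vertically.  The stable models of
$$\forall x\,\Bigl(\neg\neg C(x)\land\bigwedge_d\{T_d(x)\}\Bigr)$$
are the models of $\forall x\,C(x)$.  Each of them gives a tiling of
$\omega\times\omega$, with the tile of $s^it^j(o)$ placed at $(i,j)$.  In a
finite model the powers of~$s$ and~$t$ are eventually periodic, so that a torus
can be tiled.  Conversely, a tiled torus is a finite model.  For recurrence, add
to the matrix the conjunctive terms
$$\neg\neg Q(o),\quad\neg\neg(Q(x)\to Q(t(x))),\quad
T_{d_0}(x)\to\{Q(x)\},\quad Q(t(x))\to\{Q(x)\}.$$
A model is now stable iff from every element of~$Q$ an element carrying~$d_0$
can be reached by iterating~$t$.  Hence the tiling obtained from a stable model
is recurrent.  Conversely, a recurrent tiling is a stable model, with the first
column as~$Q$.

For one function constant~$f$, make all predicates in these two sentences
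binary.  Write $(x,y)$, $(f(x),y)$, $(x,f(y))$, $(o,o)$ in place of $x$,
$s(x)$, $t(x)$,~$o$, and drop the equality.  The same argument applies to the
Cartesian square of the universe.
\end{proof}

\subsubsection*{Encoding Second-Order Logic}

Consider again a signature of unary and binary predicate constants.  A {\sl
test} is a sentence
\begin{equation}\label{test}
\exists{\bf X}\,(\forall xy\,\gamma(x,y)\land\forall x\exists y\,\delta(x,y)),
\end{equation}
where~{\bf X} is a tuple of set variables, and $\gamma$, $\delta$ are Boolean
combinations of $x=y$, of formulas $R(x,y)$, and of unary atomic formulas.  The
latter may use the variables~{\bf X}.  An interpretation {\sl refutes} a set of
tests if all of them are false in it.

\begin{lemma}\label{fo}
For any first-order sentence~$\psi$ of such a signature and any finite
set~$\mathcal T$ of tests, one can compute a finite set~$\mathcal T'$ of tests
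such that~$\psi$ has a model refuting~$\mathcal T$ iff some interpretation
refutes~$\mathcal T'$.  The equivalence remains true if both sides are
restricted to finite, or to countable, interpretations.  Every interpretation
refuting~$\mathcal T'$ has at least two elements.
\end{lemma}

\begin{proof}
Let~$\psi$ be built using $\neg$, $\land$, $\exists$ and the variables
${\bf x}=x_1,\dots,x_r$.  Introduce a unary~$D$, binary $\pi_1,\dots,\pi_r$, and
a unary~$S_\chi$ for each subformula~$\chi$.  Write $\pi(u,{\bf x})$ for
$\bigwedge_j\pi_j(u,x_j)$, and $\pi^i(u,{\bf x})$ for the same conjunction
without its $i$th term.  Take axioms saying that each~$\pi_i$ is a total
function with values in~$D$, and that for every ${\bf x}\in D^r$ there is
a~$u$ with $\pi(u,{\bf x})$.  Add the universal closures of $S_\psi(u)$ and of
the following formulas, for subformulas of the corresponding forms:
\begin{gather*}
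\pi(u,{\bf x})\to(S_\chi(u)\leftrightarrow\chi)\qquad(\chi\hbox{ atomic}),\\
S_{\neg\chi}(u)\leftrightarrow\neg S_\chi(u),\qquad
S_{\chi\land\chi'}(u)\leftrightarrow S_\chi(u)\land S_{\chi'}(u),\\
\pi(u,{\bf x})\land\pi^i(v,{\bf x})\land S_\chi(v)\to S_{\exists x_i\chi}(u),\\
\exists v\,\bigl(\pi(u,{\bf x})\land S_{\exists x_i\chi}(u)\to
   \pi^i(v,{\bf x})\land S_\chi(v)\bigr).
\end{gather*}
By induction on~$\chi$, in any model of these axioms $S_\chi(u)$ holds iff the
substructure on~$D$ satisfies~$\chi$ at the tuple represented by~$u$.  So that
substructure is a model of~$\psi$.  Conversely, any model of~$\psi$ with
universe~$D$ extends to a model of the axioms on any superset of~$D$ with at
least $|D|^r$ elements.  Each axiom can be written as
$\forall u_1\cdots u_n\exists v\,\theta$, with quantifier-free~$\theta$ and a
common $n\geq2$.

We include in~$\mathcal T'$ three groups of tests.  The first consists of the
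tests from~$\mathcal T$ relativized to~$D$.

For the second group, take new unary $M_1,\dots,M_n$.  Say that~$x$ {\sl has
mark~$i$} if~$i$ is the least index with $M_i(x)$.  Include the tests ``no
element has mark~$i$.''  When they are refuted, the condition
$$\forall x\exists y\bigwedge_i(x\hbox{ has mark }i\to X_i(y))$$
says that the sets $X_1,\dots,X_n$ are nonempty.

The third group expresses the negation
$\exists u_1\cdots u_n\forall v\,\neg\theta$ of each axiom.  Its
$\delta$-part is the condition just displayed.  Its $\gamma$-part contains
$X_i(x)\land X_i(y)\to x=y$, so that each~$X_i$ is a singleton~$\{u_i\}$.  For
every atomic part~$A$ of~$\theta$ we use a set variable~$Y_A$ and force it to be
the set of values of~$v$ that make~$A$ true:
$$
\begin{array}{ll}
A=R(u_i,v): & X_i(x)\to(Y_A(y)\leftrightarrow R(x,y));\\
A=R(v,u_i): & X_i(y)\to(Y_A(x)\leftrightarrow R(x,y));\\
A=R(v,v):   & x=y\to(Y_A(x)\leftrightarrow R(x,y));\\
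A=R(u_i,u_j): & (Y_A(x)\leftrightarrow Y_A(y))\land
   \bigl(X_i(x)\land X_j(y)\to(Y_A(x)\leftrightarrow R(x,y))\bigr).
\end{array}
$$
Equalities are treated in the same way, and so are unary predicates, viewed as
binary predicates that ignore their second argument.  The last conjunctive term
of~$\gamma$ is~$\neg\theta$ with each~$A$ replaced by $Y_A(x)$.

An interpretation refutes~$\mathcal T'$ iff all marks occur in it, the axioms
hold, and the substructure on~$D$ refutes~$\mathcal T$.  The lemma follows.
\end{proof}

\begin{lemma}\label{sat}
Let~$\mathcal T$ be a finite set of tests that is not refuted by any
one-element interpretation.  In each of the following classes one can compute a
sentence that has a stable model iff some interpretation refutes~$\mathcal T$:
\begin{itemize}
\item $\forall\forall\exists$, $\forall\exists\forall$ and
  $\forall\exists\exists$, with $k=2$ and no function constants;
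\item $\forall\exists$, with $k=2$ and one unary function constant;
\item $\forall\exists$, with $k=1$ and two unary function constants.
\end{itemize}
The equivalence remains true if both sides are restricted to finite, or to
countable, interpretations.
\end{lemma}

\begin{proof}
{\sl The prefixes $\forall\forall\exists$ and $\forall\exists\forall$.}
Let the $i$th test have the parts $\gamma_i$,~$\delta_i$.  Introduce predicate
constants $w$ and~$e_i$ of arity~0, and unary $X^+$, $X^-$ for each set
variable~$X$.  Let $B(x)$ be the conjunction of $\{P(x)\}$ for all original
unary~$P$, of
$$\neg\neg w,\qquad\bigvee_i e_i,\qquad\bigwedge_i(w\to e_i),$$
and, for every~$X$, of
$$X^+(x)\lor X^-(x),\qquad(X^+(x)\land X^-(x))\leftrightarrow w.$$
An interpretation~$I$ satisfies $\forall x\,B(x)$ iff all new predicates are
identically true.  If $J\models_I\forall x\,B(x)$ then~$J$ contains all
original unary facts, and there are two possibilities.  If $w\in J$ then~$J$
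contains all facts with the new predicates.  If $w\notin J$ then~$J$ contains
some~$e_i$ and makes each~$X^-$ the complement of~$X^+$.  Every choice of this
second kind satisfies $\forall x\,B(x)$.

For quantifier-free~$\gamma$, obtain~$\gamma^\circ$ from its negation normal
form by writing $X^+$ for~$X$, $X^-$ for~$\neg X$, and $\neg\neg\lambda$ for
every other literal~$\lambda$.  If $w\notin J$ then $J\models_I\gamma^\circ$
iff~$\gamma$ is true with each~$X$ interpreted as the extent of~$X^+$ in~$J$.
Let
$$\Gamma=\bigwedge_i(e_i\to w\lor\gamma_i^\circ),\qquad
  \Delta=\bigwedge_i(e_i\to w\lor\delta_i^\circ),$$
and consider the sentence
\begin{equation}\label{scott}
\forall xy\,\Bigl(B(x)\land\bigwedge_R\{R(x,y)\}\land\Gamma(x,y)\Bigr)
\land\forall x\exists y\,\Delta(x,y).
\end{equation}
In its models the original predicates are arbitrary.  A set~$J$ that satisfies
it contains all original facts, so~$J$ is a proper subset of $\At(I)$ iff
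$w\notin J$.  In that case any $e_i\in J$ shows that the $i$th test is true.
Conversely, if the $i$th test is true then its witnesses give such a set~$J$,
with~$e_i$ as the only fact of arity~0.  So a model of~(\ref{scott}) is stable
iff it refutes~$\mathcal T$.  Since~$\models_I$ treats conjunction and
quantifiers classically, (\ref{scott}) can be rewritten with either of the two
prefixes.

\medskip\noindent{\sl Representing pairs by elements.}
For the remaining classes we first replace binary predicates by labeled edges.
By a {\sl graph} we mean here a structure with unary predicates, one of
them~$V$.  The elements of~$V$ are {\sl vertices}, the others are {\sl edges},
and each edge~$e$ has a source~$s(e)$ and a target~$t(e)$ in~$V$.  A {\sl graph
test} asserts the existence of sets~{\bf X} such that
\begin{itemize}
\item $\gamma(e,s(e),t(e))$ holds for every edge~$e$, and
\item for every vertex~$x$ there is an element~$y$ with $\delta(x,y)$.
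\end{itemize}
Here~$\gamma$ is a Boolean combination of unary atomic formulas and equalities,
and~$\delta$ is a Boolean combination of unary atomic formulas and the
statement ``$y$ is an edge with source~$x$.''

Introduce two new marks, as in Lemma~\ref{fo}, and a unary label~$\hat R$ for
each binary~$R$.  Take the following graph tests:
\begin{enumerate}
\item no vertex has mark~$i$ (for $i=1,2$);
\item there are nonempty sets of vertices $X_1,X_2$ with no edge from~$X_1$
  to~$X_2$;
\item (for each~$R$) there are sets of vertices $X_1,X_2$ and nonempty sets of
  edges $Y_1,Y_2$ such that every edge with both ends in the same~$X_i$ is a
  loop, all edges in $Y_1\cup Y_2$ lead from~$X_1$ to~$X_2$, those in~$Y_1$
  have the label~$\hat R$, and those in~$Y_2$ do not.
\end{enumerate}
In tests~2 and~3, nonemptiness is expressed using the marks.  If tests~1 and~2
are refuted then every ordered pair of vertices is joined by an edge.  The
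condition on loops in test~3 then says that~$X_1$ and~$X_2$ have at most one
element each.  So tests~3 are refuted iff parallel edges have the same labels.

A graph that refutes tests 1--3 thus describes an interpretation on~$V$:
$R(a,b)$ holds if the edges from~$a$ to~$b$ have the label~$\hat R$.
Conversely, every interpretation with at least two elements is described by
such a graph, with one edge for each ordered pair.

Now turn each test~(\ref{test}) from~$\mathcal T$ into a graph test.  Read $x$,
$y$, $R(x,y)$ as $s(e)$, $t(e)$, $\hat R(e)$.  Using a new set variable~$W$,
require that all edges satisfy~$\gamma$, that the edges in~$W$
satisfy~$\delta$, and that each vertex be the source of an edge in~$W$.  This
graph test is true iff the original test is true in the interpretation
described.  So the resulting set of graph tests is refuted by some graph
iff~$\mathcal T$ is refuted by some interpretation.  Finiteness and
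countability are preserved in both directions.

\medskip\noindent{\sl The remaining classes.}
Form $B$, $\Gamma$, $\Delta$ from the graph tests as before.  Let
$\Gamma'(x,u,v)$ be $\neg\neg(V(u)\land V(v))\land\Gamma(x,u,v)$.  Our three
sentences have the matrix
$$B(x)\land\bigl((\neg\neg V(x)\land\Delta(x,y))\lor(\neg V(x)\land H)\bigr),$$
with the following prefixes and formulas~$H$:
$$
\begin{array}{lll}
\hbox{functions }s,t: & \forall x\exists y, & \Gamma'(x,s(x),t(x));\\
\hbox{function }s: & \forall x\exists y, & \pr{Tgt}(x,y)\land\Gamma'(x,s(x),y);\\
\hbox{no functions}: & \forall x\exists y\exists z, &
   \pr{Src}(x,z)\land\pr{Tgt}(x,y)\land\Gamma'(x,z,y).
\end{array}
$$
The statement ``$y$ is an edge with source~$x$'' is written as
$\neg V(y)\land s(y)=x$ in the first two cases, and as $\pr{Src}(y,x)$ in the
third.

Let~$I$ be a stable model.  Choose witnesses for each edge, and remove from
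$\At(I)$ all facts with $\pr{Src}$ and $\pr{Tgt}$ except those for the chosen
witnesses.  The remaining set contains~$w$, and therefore satisfies the
sentence.  So nothing has been removed.  Hence each edge has exactly one source
and one target, and~$I$ is a graph.

Now let~$I$ be any graph, with the new predicates of~$B$ identically true, and
let~$J$ satisfy the sentence.  For an edge~$x$, the formula~$H$ can be satisfied
only by its actual source and target.  So~$J$ contains all facts with
$\pr{Src}$ and $\pr{Tgt}$, and it satisfies~$\Gamma$ at every edge.  As in the
case of~(\ref{scott}), a proper~$J$ exists iff one of the graph tests is true.
\end{proof}

\restate{t2}{For any class that is not tame, the existence of a finite, a
countable and an arbitrary stable model are complete problems at the levels
shown in Table~\ref{tab}.}

\begin{proof}
Stability of a finite interpretation is decidable.  The form of $\SM[F]$ shows
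that the existence of a countable stable model is in~$\Sigma^1_2$, and that the
existence of an arbitrary one reduces to second-order satisfiability.  The
other upper bounds are given by Lemma~\ref{upper}.  That lemma also shows that
the last two columns describe the same problem in each of the first two rows.

For the lower bounds, note that vacuous quantifiers do not affect stable
models.  So hardness passes from a prefix to every prefix that contains it as a
subsequence.  Furthermore, if~$\Phi$ is not small then two arbitrary unary
functions are available.  Indeed, a function constant~$g$ of arity at least~2
gives $g(x,c_1,\dots,c_1)$ and $g(x,c_2,\dots,c_2)$, with new object constants
$c_1$,~$c_2$.

\medskip\noindent{\sl First row.}
Here $n\geq1$, and~$\Phi$ is not small.  Consider sentences $\forall z\,G(z)$,
where~$G$ is quantifier-free and uses only equality and two unary function
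constants.  Their satisfiability is $\Pi^0_1$-complete, and their finite
satisfiability is $\Sigma^0_1$-complete \citep{gur76,bgg}.
Sentence~(\ref{lead}) reduces both problems to ours.

\medskip\noindent{\sl Second row.}
If~$\Phi$ is empty then $k\geq2$, and the prefix contains
$\exists\forall\forall$ or $\forall\forall\forall$.  If~$\Phi$ consists of one
unary constant then $k\geq2$, and the prefix contains~$\forall\forall$.
Otherwise two unary functions are available, and the prefix contains~$\forall$.
In each case Lemma~\ref{tiles} applies.

\medskip\noindent{\sl Third row.}
The prefix contains~$\forall\exists$, and if~$\Phi$ is small then $k\geq2$.
If~$\Phi$ is empty then the prefix is not $\exists^n\forall\exists$, so that it
contains $\forall\forall\exists$, $\forall\exists\forall$ or
$\forall\exists\exists$.  By Lemmas~\ref{fo} and~\ref{sat}, it suffices to
prove the lower bounds for the following problem: does a given first-order
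sentence~$\psi$, with unary and binary predicates, have a model that refutes
given tests?

For finite models, take no tests and use Trakhtenbrot's theorem.

For countable models, note that the test
\begin{equation}\label{wf}
\exists X\forall x\exists y\,\bigl(X(y)\land(X(x)\to R(x,y))\bigr)
\end{equation}
is true iff~$R$ has an infinite path.  By Kleene's normal form, any
$\Sigma^1_2$ statement can be effectively written as follows: for some
$Y\subseteq\omega$, the relation defined by a given arithmetical formula
$\theta(x,y,Y)$ has no infinite path.  Let~$\psi$ say that~$>$ is a strict
linear order with no greatest element, in which every element other than the
least has an immediate predecessor; that two ternary relations are graphs of
functions satisfying the recursion equations for addition and multiplication;
and that~$W$ is the relation defined by~$\theta$.  A ternary relation is written
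here as $\exists u\,(R_1(u,x)\land R_2(u,y)\land R_3(u,z))$, which is no
restriction on an infinite universe.  Take the tests~(\ref{wf}) for~$>$ and
for~$W$.  A model of~$\psi$ that refutes the first is standard, and it refutes
the second iff its set~$Y$ is a witness for the $\Sigma^1_2$ statement.

For arbitrary models, take a second-order sentence~$\varphi$.  We may assume
that it has no nonlogical constants, and that its second-order variables are
predicate variables of a common arity~$r$.  Let~$\psi$ say that~$D$ is
nonempty, that binary $\rho_1,\dots,\rho_r$ define a bijection from~$U$
onto~$D^r$, and that~$\varphi$ holds under the following reading.  Its object
variables range over~$D$.  Each predicate variable is replaced by a
variable~$a$ over the whole universe, which stands for the set of the tuples
that correspond to the elements $u\in U$ with $E(a,u)$.  The test
\begin{equation}\label{power}
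\exists X\forall x\exists y\,\bigl(U(y)\land\neg(X(y)\leftrightarrow E(x,y))\bigr)
\end{equation}
is refuted iff every subset of~$U$ is represented by some~$a$.  So~$\psi$ has a
model refuting~(\ref{power}) iff~$\varphi$ is satisfiable.
\end{proof}

The sentence about the continuum hypothesis mentioned in the introduction is
obtained by applying the last reduction to a second-order sentence that is
satisfiable iff this hypothesis holds.

\subsection{Proof of Theorem~\ref{t3}}

\restate{t3}{For any class, conditions (i), (ii) and (iii) are equivalent.}

\begin{proof}
Assume~(i).  By Theorem~\ref{t1} and Lemma~\ref{upper}, condition~(ii) holds,
and the existence of a stable model is in~$\Sigma^1_1$.  Every $\Sigma^1_1$
problem reduces to the existence of a Herbrand stable model of a finite normal
program \citep{mnr}.  Such a program can be viewed as a first-order sentence
with the same Herbrand stable models \citep{fll}.  This gives~(iii).

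Assume that~(i) fails, so that the class falls in the third row of
Table~\ref{tab}.  Apply the last reduction in the proof of Theorem~\ref{t2} to
a sentence~$\varphi$ saying that the universe is infinite.  Then~$\psi$ has a
model refuting~(\ref{power}), but by Cantor's theorem it has no countable one.
Lemmas~\ref{fo} and~\ref{sat} give a sentence of the class that violates~(ii).
Finally, the set of sentences with a Herbrand stable model is in~$\Sigma^1_2$,
whereas every analytical set reduces to second-order satisfiability.  So~(iii)
would contradict Theorem~\ref{t2}.
\end{proof}

\section{Conclusion}

The translation of \citet{lpy} shows that the unique name assumption is not
needed for computing stable models.  We have determined when domain closure can
be given up as well.  For the tame classes, the existence of a stable model
remains decidable.  For the other classes with prefixes $\exists^n\forall^m$ it
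is undecidable, but reducible to the existence of a Herbrand stable model of a
program with function constants.  For all remaining classes it is as hard as
second-order logic, and no such reduction is possible.

Our classification does not cover bounds on the number of predicate constants,
or predicates that are not intensional.  We have also left open the
computational complexity of the tame classes.

\end{document}
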